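\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{cond}{Condition $\boldsymbol{\beta(\theta,A)}$}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\X}{\mathbf X}
\newcommand{\bo}{\mathbf o}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Unif}{\mathrm{Unif}}

\title{Minimax goodness-of-fit tests for the Palm mark distribution of $\beta$-mixing point processes}
\author{Claude}
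\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a stationary marked point process in $\R^d$, observed in a cube of volume $n$. Marks and locations may depend on each other in any way compatible with a $\beta$-mixing rate $r^{-\theta d}$. We determine, up to a power of $\log n$, the smallest total variation distance at which a deviation of the Palm mark distribution from a hypothetical one can be detected. This is done for all $d\ge1$ and $\theta>0$, for marks with $\ell\le n^2$ possible values and for Sobolev densities. The condition $\theta>1$, which governs the central limit theorem, does not suffice to retain the detection rate of independent marks. For densities of smoothness $s$ in $p$ variables, the classical exponent $2s/(4s+p)$ is retained if and only if $\theta\ge\min\{2,1+p/(4s)\}$. Below this threshold new exponents appear. They are attained by a weighted $\chi^2$-type statistic whose weights are computed from block counts at all scales. The same results hold for the marginal distribution of a stationary time series or lattice field.
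\end{abstract}

\section{Introduction}

In a marked point process (MPP) arising from a random geometric structure, the marks are rarely independent. Normal directions sampled on one grain, for instance, are tied to each other and to the positions at which they are sampled. The distribution of a typical mark, the Palm mark distribution $P_M^\bo$, is nevertheless well defined, and one would like to test hypotheses about it without modelling the dependence. Limit theorems for its empirical version under independent and geostatistical marking are given in \cite{HP,Paw}. Heinrich, L\"uck and Schmidt \cite{HLS} replaced these marking schemes by a $\beta$-mixing condition and obtained an asymptotic $\chi^2$-test based on a fixed number of mark classes. They examined its power by simulation. A test with fixed classes cannot see deviations inside a class, and their theory does not say which deviations can be found by this or by any other test.

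For $n$ independent observations that question has a classical answer. A distribution on $\ell$ points can be tested at total variation distance of order $\ell^{1/4}n^{-1/2}$, and in general at no smaller distance \cite{Pan,VV}. For densities of smoothness $s$ in $p$ variables the corresponding distance is $n^{-2s/(4s+p)}$; see \cite{Ing} and also \cite{APS,BW}. For dependent observations, summable $\beta$-mixing coefficients are known to preserve the rates of density \emph{estimation} \cite{Vie}. Tests for the marginal law of a mixing sequence, with their limit theory, can be found in \cite{Munk,NP}. Minimax bounds for testing the transition matrix of a finite Markov chain are given in \cite{DDG,WK}. We know of no earlier determination of the minimax testing rate for a marginal or mark distribution over a class defined by a polynomial mixing rate, even for time series.

The main goal of this paper is to find this rate. Suppose that the $\beta$-mixing rate is $r^{-\theta d}$, so that $\theta>1$ is the usual range of short-range dependence. For $\ell$ mark values and a window of volume $n$ we show that the critical distance is, up to logarithmic factors,
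\[
\max\bigl\{\kappa^{1/2},\,(t\kappa^\theta)^{1/(\theta+2)}\bigr\},\qquad
\kappa=\frac{\sqrt\ell}{n},\quad t=\min\Bigl\{1,\Bigl(\frac\ell n\Bigr)^{\min\{1/2,\,\theta/(1+\theta)\}}\Bigr\}.
\]
The first term is the rate for independent marks. For $1<\theta<2$ the second term takes over as soon as $\ell>n^{2-2/\theta}$. Thus dependence that is too weak to affect the central limit theorem or the rate of estimation can cost every test a power of $n$. For smooth densities the transition takes place at $\theta=\min\{2,1+p/(4s)\}$.

Our proofs borrow from the work of Canonne, Jain, Kamath and Li \cite{CJKL} on tolerant testing with independent samples. From there we take the idea of weighting a quadratic statistic by means of a separate subsample. As they do, we build the lower bound on the moment matching method of Wu and Yang \cite{WY}. Two further ideas are needed under dependence. First, rare clusters that never occur in the subsample can dominate the variance of the statistic. We show that they reveal themselves through a deficit of points, and combine this with a multiscale bound on the covariance matrix. Second, we construct Poisson cluster processes in which a deviation of the isolated points is masked by clusters whose marks do not repeat in the window.

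Section 2 fixes the notation and the testing problem. The results and the test are stated in Section 3, and the proofs follow in Section 4. Section 5 lists some models to which the test applies.

\section{Stationary marked point processes}

\subsection{Palm mark distribution}

Let $\X_M=\sum_i\delta_{(X_i,M_i)}$ be a simple stationary MPP on $\R^d$ with Polish mark space $\M$, and write $\X(B)=\X_M(B\times\M)$. For $z\in\Z^d$ put $E_z=z+[-\frac12,\frac12)^d$, and let $|z|$ be the maximum norm. The intensity and the Palm mark distribution are
\[
\lambda=\E\X(E_\bo),\qquad P_M^\bo(\cdot)=\lambda^{-1}\E\X_M(E_\bo\times\cdot\,).
\]
We write $\|\cdot\|_1$ for the $\ell^1$-norm of a vector and the $L^1$-norm of a function. For probability distributions, $\|P-P'\|_1$ is twice the total variation distance.

\subsection{$\beta$-mixing coefficient and coupling}

The coefficient $\beta(Y,Y')$ of two random elements is the total variation distance between their joint law and the product of their laws. We use the same symbol for the $\sigma$-algebras they generate. Let $\calA(B)$ be generated by the restriction of $\X_M$ to $B\times\M$, and let $K_a=[-a,a]^d$. Fix $\theta>0$ and $A\ge3$.

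\begin{cond}
The MPP satisfies $\lambda\ge1/A$, $\E\exp\{\X(E_\bo)/A\}\le2$ and
\begin{equation}\label{mix}
\beta\bigl(\calA(K_a),\calA(K_{Aa}^c)\bigr)\le A\,a^{-\theta d}\qquad\text{for }a\ge\tfrac12 .
\end{equation}
\end{cond}

Inequality \eqref{mix} holds for some $A$ whenever the rate $\beta^*_{\X_M}(r)$ of \cite[Section 2.4]{HLS} is $O(r^{-\theta d})$. The second rate $\beta^{**}_{\X_M}$ used there is not needed.

Condition $\beta(\theta,A)$ is preserved if the marks are passed independently through a Markov kernel. Indeed, on disjoint sets this operation acts as a product of two kernels, and kernels do not increase total variation distances. We shall also use the iterated form of Berbee's coupling lemma; see \cite{Ber} and \cite[Section 5]{Vie}.

\begin{Lemma}\label{berbee}
Let $Y_1,\dots,Y_k$ take values in Polish spaces, and let $\beta(Y_i,(Y_1,\dots,Y_{i-1}))\le b$ for all $i$. On an enlarged probability space there are independent $Y_1^*,\dots,Y_k^*$ such that $Y_i^*$ has the law of $Y_i$ and $\PP(Y_i^*\ne Y_i)\le b$.
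\end{Lemma}

\subsection{The testing problem}

We observe the points of $\X_M$ in $W_n=[0,n^{1/d}]^d$ together with their marks. Given a distribution $P_0$ on $\M$ and $\eps>0$, consider
\[
H_0:\ P_M^\bo=P_0\qquad\text{against}\qquad H_1:\ \|P_M^\bo-P_0\|_1\ge\eps .
\]
Both hypotheses range over all stationary MPPs satisfying Condition $\beta(\theta,A)$. In particular, the intensity and the dependence structure are unknown. The minimax risk is
\[
\calR_n(P_0,\eps)=\inf_\phi\Bigl\{\sup_{H_0}\E\phi+\sup_{H_1}\E(1-\phi)\Bigr\},
\]
where $\phi$ runs over all randomized tests and a supremum over the empty set is $0$. Throughout, $\Lambda=\log n$.

\section{Results}

\subsection{Finite mark spaces}

Let $\M=\{1,\dots,\ell\}$ with $2\le\ell\le n^2$, and let $\Unif_\ell$ be the uniform distribution on $\M$. Put
\begin{equation}\label{par}
\gamma=\min\Bigl\{\frac12,\frac\theta{1+\theta}\Bigr\},\qquad \kappa=\frac{\sqrt\ell}n,\qquad t=\min\Bigl\{1,\Bigl(\frac\ell n\Bigr)^\gamma\Bigr\},
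\end{equation}
and
\[
\eps_1=(t\kappa^\theta)^{1/(\theta+2)},\qquad \eps_*=\eps_*(n,\ell)=\max\{\kappa^{1/2},\eps_1\}.
\]

\begin{Th}\label{finite}
Fix $d\ge1$, $\theta>0$ and $A\ge3$. As $n\to\infty$, uniformly in $2\le\ell\le n^2$,
\begin{itemize}
\item[(a)] $\sup_{P_0}\calR_n(P_0,\Lambda^{8}\eps_*)\to0$;
\item[(b)] $\calR_n(\Unif_\ell,\Lambda^{-3}\eps_*)\to1$.
\end{itemize}
The test of Section \ref{sectest} achieves {\rm(a)}.
\end{Th}

Written out, the rate has four regimes.
\[
\begin{array}{l|l}
\text{range}&\eps_*(n,\ell)\\ \hline
\theta\ge2,\ \text{ or }\ 1\le\theta<2\text{ and }\ell\le n^{2-2/\theta}&\ell^{1/4}n^{-1/2}\\[3pt]
1\le\theta<2\text{ and }n^{2-2/\theta}\le\ell\le n&(\ell^{\theta+1}/n^{2\theta+1})^{1/(2\theta+4)}\\[3pt]
\theta<1\text{ and }\ell\le n&\ell^{\,\theta(\theta+3)/(2(\theta+1)(\theta+2))}\,n^{-\theta/(\theta+1)}\\[3pt]
\theta<2\text{ and }n\le\ell\le n^2&(\sqrt\ell/n)^{\theta/(\theta+2)}
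\end{array}
\]
For example, at $\theta=1$ and $\ell\le n$ the rate is $\ell^{1/3}n^{-1/2}$.

\begin{Remark}
The term $\eps_1$ has the following interpretation. Condition \eqref{mix} allows a fraction $L^{-\theta}$ of the points to lie in clusters of $L$ points with a common mark. Such clusters can mask a deviation of size $(tL^{-\theta})^{1/2}$ among the other points. For $\theta\ge1$ and $\ell\le n$ this agrees with the price of a tolerance $L^{-\theta}$ found in \cite{CJKL}. The masking works as long as the marks of different clusters do not coincide, which limits the deviation to $\kappa L$. The two bounds are equal when the deviation is $\eps_1$.
\end{Remark}

\subsection{Smooth mark densities}

Let $\M=[0,1]^p$, $s>0$ and $D>0$. The Sobolev space $H^s$ consists of the restrictions to $\M$ of functions in $H^s(\R^p)$, with the quotient norm. For a probability density $f_0$, define $\calR_n^s(f_0,\eps)$ like $\calR_n$, but restrict $H_1$ to Palm mark densities $f$ with $\|f-f_0\|_{H^s}\le D$. Put $\alpha=p/s$ and
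\begin{equation}\label{rho}
\rho=\max\Bigl\{2+\frac\alpha2,\ \min\Bigl\{1+\frac2\theta+\frac\alpha2,\ \frac{\theta+2+\alpha(\gamma+\theta/2)}{\gamma+\theta}\Bigr\}\Bigr\}.
\end{equation}

\begin{Th}\label{smooth}
Fix $d,\theta,A,p,s,D$ and $f_0$. Then $\calR^s_n(f_0,\Lambda^9n^{-1/\rho})\to0$. If $\inf f_0>0$, then also $\calR_n^s(f_0,\Lambda^{-4}n^{-1/\rho})\to1$. Moreover,
\[
\frac1\rho=\frac{2s}{4s+p}\qquad\text{if and only if}\qquad\theta\ge\min\Bigl\{2,\,1+\frac p{4s}\Bigr\},
\]
and $1/\rho$ is strictly smaller otherwise.
\end{Th}

For $p=s=1$ the rate is $n^{-2/5}$ when $\theta\ge5/4$, and $n^{-3/8}$ when $\theta=1$. The processes giving the lower bound have almost surely distinct marks, so the loss is not caused by ties.

\subsection{Random fields and time series}

Let $(Y_z)_{z\in\Z^d}$ be a stationary field with values in $\M$, observed on $W_n\cap\Z^d$. Replace $P_M^\bo$ by the law of $Y_\bo$, and Condition $\beta(\theta,A)$ by \eqref{mix} with $\calA(B)=\sigma(Y_z:z\in B)$.

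\begin{Th}\label{lattice}
Theorems \ref{finite} and \ref{smooth} hold for such fields. For $d=1$ they also hold if \eqref{mix} is replaced by the usual condition $\beta\bigl((Y_i)_{i\le0},(Y_i)_{i\ge r}\bigr)\le Ar^{-\theta}$, $r\ge1$.
\end{Th}

\subsection{Construction of the test}\label{sectest}

Let $\M=\{1,\dots,\ell\}$ and put
\[
L_*=\frac{\eps_1}\kappa,\qquad\tau_0=\frac{nt}\ell,\qquad\tau=2\Lambda\tau_0,\qquad x=\frac{\eps_*^2}{\kappa^2}=\max\Bigl\{\frac1\kappa,L_*^2\Bigr\}.
\]

\emph{Centred counts.} Following \cite{DK}, split each mark $j$ into $\max\{1,\lceil\ell P_0(j)\rceil\}$ new values, and let every point with mark $j$ choose one of them uniformly and independently. This preserves Condition $\beta(\theta,A)$ and $\|P_M^\bo-P_0\|_1$. Keeping the old notation, we now have at most $2\ell$ mark values and $P_0(j)\le1/\ell$ for all $j$. Define vectors $\xi_z$, $z\in\Z^d$, by
\[
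\xi_{z,j}=\frac{\X_M(E_z\times\{j\})-P_0(j)\X(E_z)}{8A\Lambda}\,\ind\{\X(E_z)\le4A\Lambda\}.
\]
For finite $Q\subset\Z^d$ let $U_Q=\sum_{z\in Q}\xi_z$.

\emph{Blocks.} Write $\bar r=r^{1/d}$ and $g=\lceil A\rceil+2$. Let $L$ and $R$ be the largest powers of $2^d$ not exceeding $L_*$ and $\Lambda n^{1-\gamma}$, respectively. By Lemma \ref{arith} below, $1\le L<R=o(n)$. A \emph{block} is a lattice cube of $L$ sites. A \emph{superblock} is a translate of the following union of $R/L$ blocks:
\[
\bigcup_{u\in\{0,\dots,\bar R/\bar L-1\}^d}\bigl(\{0,\dots,\bar L-1\}^d+g\bar Lu\bigr).
\]
Among its translates by $g^2\bar R\,\Z^d$, select three disjoint \emph{groups} of $N/R$ superblocks each, such that all their cells $E_z$ lie in $W_n$ and $cn\le N\le n$. This is possible for large $n$, with $c=c(d,A)>0$.

Let $\calL=\{1,2^d,2^{2d},\dots,L\}$. For $r\in\calL$, cut each block into lattice cubes of $r$ sites and call these the \emph{$r$-pieces}. The \emph{$R$-pieces} are the superblocks.

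\emph{The statistic.} Let $Z,Z',Z''$ be the sums of $\xi_z$ over the three groups. For $r\in\calL\cup\{R\}$ put $V_j(r)=\sum_QU_{Q,j}^2$, where $Q$ runs over the $r$-pieces of the third group. Let $h_j$ be the smallest of the numbers $\tau,2\tau,4\tau,\dots$ such that
\begin{equation}\label{defh}
|Z''_j|\le h_j\qquad\text{and}\qquad V_j(r)\le h_j^2\quad\text{for all }r\in\calL\cup\{R\}.
\end{equation}
The test rejects $H_0$ if
\[
T=\sum_j\omega_jZ_jZ_j'>\Lambda^4x,\qquad\text{where }\omega_j=\tau/h_j\in(0,1].
\]

\begin{Remark}
The test uses $\theta$ and $A$, and its threshold is conservative. We have not optimized the powers of $\Lambda$. The lower bound of Theorem \ref{smooth} concerns Sobolev balls, and we make no such claim for the smaller H\"older balls. Cubic windows are assumed only for convenience. A convex window $W$ with inradius at least $c|W|^{1/d}$ lies between two cubes of volume comparable to $|W|$, and the risk is monotone in the window.
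\end{Remark}

\section{Proofs}

Throughout, $n$ is large. The letters $C$ and $c$ denote positive constants that depend only on $d,\theta,A$, and in Section \ref{secsmooth} also on $p,s,D,f_0$. All estimates are uniform in $\ell$, $P_0$ and the process. We write $y^\pm=\max\{\pm y,0\}$.

\subsection{Relations between the parameters}

\begin{Lemma}\label{arith}
For $2\le\ell\le n^2$ we have
\begin{gather}
\kappa^\gamma\le\eps_*\le t,\qquad 1\le L_*\le n^{1-\gamma}\le\ell\tau_0,\label{ar1}\\
L_*^{\theta+2}=n\tau_0,\qquad tL_*^{-\theta}=\eps_1^2,\label{ar2}\\
n\tau_0^2\max\{1,L_*^{1-\theta}\}+n\tau_0\max\{1,L_*^{2-\theta}\}\le2x^2.\label{ar3}
\end{gather}
\end{Lemma}

\begin{proof}
The identities \eqref{ar2} follow from $L_*^{\theta+2}=t/\kappa^2$.

Since $\kappa\le\min\{1,\ell/n\}$, we have $\kappa^{1/2}\le\kappa^\gamma\le t$. As $\gamma(1+\theta)\le\theta$, also $\kappa^\theta\le t^{1+\theta}$, so $\eps_1\le t$. The bound $\eps_*\ge\kappa^\gamma$ is trivial for $\theta\ge1$. For $\theta<1$ it follows from $\eps_1^{\theta+2}\ge\kappa^{\gamma+\theta}=\kappa^{\gamma(\theta+2)}$. Next, $1\le t/\kappa^2\le n^{2-\gamma}$ and $2-\gamma\le(1-\gamma)(\theta+2)$, which gives the bounds on $L_*$. Also $\ell\tau_0=nt\ge n^{1-\gamma}$.

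For \eqref{ar3}, note that $n\tau_0\le n^2/\ell\le x^2$ and $n\tau_0L_*^{2-\theta}=L_*^4\le x^2$. If $\theta\ge1$, then $t^2\le\ell/n$, so $n\tau_0^2\le n^2/\ell\le x^2$. If $\theta<1$, then $\tau_0\le n^{1/(1+\theta)}$. Hence $\tau_0^{\theta+2}\le n\tau_0=L_*^{\theta+2}$, and $n\tau_0^2L_*^{1-\theta}=\tau_0L_*^3\le L_*^4\le x^2$.
\end{proof}

In particular,
\begin{equation}\label{ar4}
\tau\ge2R/\ell,\qquad\tau\ge2/n,\qquad\tau nL^{-\theta}\le C\Lambda x,\qquad L^{-\theta}\le C\eps_* .
\end{equation}

\subsection{Proof of Theorem \ref{finite}(a)}

Put $\mu=N\E\xi_\bo$. We shall use only the stationarity of $(\xi_z)$ and the following three properties.
\begin{itemize}
\item[(P1)] $\|\xi_z\|_1\le1$, and $\xi_{z,j}\ge-1/\ell$ for all $j$.
\item[(P2)] If $Q$ is a lattice cube of $r$ sites, the $\beta$-coefficient between $(\xi_z)_{z\in Q}$ and the family of all $\xi_z$ at distance at least $(g-1)\bar r$ from $Q$ is at most $Cr^{-\theta}$.
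\item[(P3)] Under $H_0$, $\|\mu\|_1\le2n^{-3}$. Under $H_1$ with $\eps=\Lambda^8\eps_*$, $\|\mu\|_1\ge\Lambda^6n\eps_*$.
\end{itemize}
Property (P1) is immediate, and (P2) follows from \eqref{mix} with $a=\bar r/2$. For (P3), use $y\le y_0e^{(y-y_0)/A}$ for $y\ge y_0=4A\Lambda$ together with the exponential moment bound. This gives
\[
\Bigl\|\E\xi_\bo-\frac\lambda{8A\Lambda}(P_M^\bo-P_0)\Bigr\|_1\le\frac{\E[\X(E_\bo);\X(E_\bo)>y_0]}{y_0}\le2n^{-4},
\]
and (P3) follows from $\lambda\ge1/A$, $N\ge cn$ and $n\eps_*\ge\sqrt n$.

Let $\Gamma_{jk}(z)=\Cov(\xi_{\bo,j},\xi_{z,k})$, and let $|\cdot|_1$ denote the sum of the absolute entries of a matrix. The function $(v,v')\mapsto\sum_{j,k}\operatorname{sgn}(\Gamma_{jk}(z))v_jv'_k$ is bounded by $1$ when $\|v\|_1,\|v'\|_1\le1$. Hence $|\Gamma(z)|_1\le2\beta(\xi_\bo,\xi_z)$. Applying (P2) to a cube of side $\lfloor|z|/g\rfloor$ containing $\bo$ gives $|\Gamma(z)|_1\le C(1+|z|)^{-\theta d}$. Therefore, for integers $0\le a<b\le n$,
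\begin{equation}\label{covsum}
\sum_{a\le|z|<b}|\Gamma(z)|_1\le C\Lambda\max\{(a+1)^{d(1-\theta)},\,b^{d(1-\theta)}\}.
\end{equation}

The first lemma shows that the weights are not too small on average.

\begin{Lemma}\label{sumh}
With probability $1-o(1)$, $\ \sum_jh_j\le\Lambda^2(nt+\|\mu\|_1)$.
\end{Lemma}

\begin{proof}
We first show that, for every set $I$ of at most $n$ sites and all numbers $|e_z|\le1$,
\begin{equation}\label{l1}
\E\Bigl\|\sum_{z\in I}e_z(\xi_z-\E\xi_z)\Bigr\|_1\le C\Lambda^{1/2}nt.
\end{equation}
For $\ell\ge n$ this is trivial. Otherwise let $r$ be the largest power of $2^d$ not exceeding $(n/\ell)^{1/(1+\theta)}$. Tile $\Z^d$ by cubes of $r$ sites, and divide them into $g^d$ classes, each consisting of the translates of one cube by $g\bar r\,\Z^d$.

By (P2) and Lemma \ref{berbee}, the cubes of one class can be replaced by independent copies at an expected cost of $Cnr^{-\theta}\le Cnt$. After this replacement, the coordinate variances add up to at most $C\Lambda n\max\{1,r^{1-\theta}\}$, by \eqref{covsum}. Since $(\ell/n)\max\{1,r^{1-\theta}\}\le t^2$, the Cauchy--Schwarz inequality over the at most $2\ell$ coordinates yields \eqref{l1}.

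Now attach independent random signs $e_Q$ to the $r$-pieces of the third group. By Khintchine's inequality and \eqref{l1},
\[
\E\sum_jV_j(r)^{1/2}\le C\,\E\Bigl\|\sum_Qe_QU_Q\Bigr\|_1\le C(\Lambda^{1/2}nt+\|\mu\|_1).
\]
The same bound holds for $\E\|Z''\|_1$. There are at most $C\Lambda$ scales, and $h_j\le\tau+2|Z_j''|+2\sum_rV_j(r)^{1/2}$. Thus $\E\sum_jh_j\le C\Lambda^{3/2}(nt+\|\mu\|_1)$, and Markov's inequality completes the proof.
\end{proof}

Each superblock lies in a cube of side $g\bar R$. By (P2) and Lemma \ref{berbee}, the joint law of the selected superblocks is within total variation distance
\[
CnR^{-1-\theta}\le C\Lambda^{-1-\theta}
\]
of the product of their laws. \emph{From now on we therefore assume that the superblocks are independent}, each with its original law. Lemma \ref{sumh} remains valid.

The next lemma shows that the observed number $h_j$ controls even those rare events which did not occur in the third group. Let $B$ denote one superblock. For $h\ge\tau$, (P1) and \eqref{ar4} give
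\begin{equation}\label{pos}
U_{B,j}\ge-h/2,\qquad\sum_{z\in B}|\xi_{z,j}|\le U_{B,j}+2R/\ell\le U_{B,j}+h.
\end{equation}
Call a number $h\ge\tau$ \emph{admissible for $j$} if
\begin{align}
\frac NR\,\E[U_{B,j};\,U_{B,j}>h]&\le\mu_j+4\Lambda h,\label{adm1}\\
\frac NR\,\E\Bigl[\sum_{r\text{-pieces }Q\subset B}U_{Q,j}^2;\,U_{B,j}\le h\Bigr]&\le32\Lambda h^2\qquad\text{for all }r\in\calL\cup\{R\}.\label{adm2}
\end{align}

\begin{Lemma}\label{adm}
With probability $1-o(1)$, $h_j$ is admissible for $j$ for every $j$.
\end{Lemma}

\begin{proof}
Fix $j$ and $h\ge\tau$, and let $B$ run over the third group.

Suppose that \eqref{adm1} fails, and put $Y_B=h^{-1}U_{B,j}\ind\{U_{B,j}\le h\}\ge-1/2$. By independence,
\[
\E\prod_B(1+Y_B)\le\exp\Bigl\{\frac NR\,\E Y_B\Bigr\}\le n^{-4}.
\]
If $h_j=h$, then \eqref{defh} with $r=R$ shows that $Y_B=U_{B,j}/h$ for all $B$. Hence $\sum_BY_B\ge-1$ and $\sum_BY_B^2\le1$. Since $\log(1+y)\ge y-y^2$ for $y\ge-1/2$, the product is then at least $e^{-2}$. So $\PP(h_j=h)\le e^2n^{-4}$.

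Suppose that \eqref{adm2} fails for some $r$, and now put
\[
Y_B=(2h)^{-2}\,\ind\{U_{B,j}\le h\}\sum_{r\text{-pieces }Q\subset B}U_{Q,j}^2 .
\]
By \eqref{pos}, $0\le Y_B\le1$. As $e^{-y}\le1-y/2$ on $[0,1]$, we get $\E\exp\{-\sum_BY_B\}\le n^{-4}$. If $h_j=h$, then $\sum_BY_B\le1/4$. So $\PP(h_j=h)\le e^{1/4}n^{-4}$.

There are at most $2n^2$ indices $j$. Since $2/n\le\tau\le h_j\le\max\{\tau,2n\}$, each $h_j$ has at most $C\Lambda$ possible values. A union bound finishes the proof.
\end{proof}

We now condition on the third group and assume that the conclusions of Lemmas \ref{sumh} and \ref{adm} hold. The $h_j$ and $\omega_j$ are then constants. For a piece $Q$ of a superblock $B$ in the first group write
\[
U_{Q,j}=U^\flat_{Q,j}+U^\sharp_{Q,j},\qquad U^\sharp_{Q,j}=U_{Q,j}\ind\{U_{B,j}>h_j\}.
\]
Put $\nu_j=\mu_j^++\Lambda h_j$. By \eqref{pos}--\eqref{adm2}, summing over the $r$-pieces of this group for any $r\in\calL\cup\{R\}$,
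\begin{equation}\label{flat}
\sum_Q\E(U^\flat_{Q,j})^2\le32\Lambda h_j^2,\qquad\sum_Q\E|U_{Q,j}^\sharp|\le8\nu_j .
\end{equation}
We have $Z_j\ge\sum_BU^\flat_{B,j}$. The last sum has mean at least $-4\Lambda h_j$ and variance at most $32\Lambda h_j^2$. Consequently
\begin{equation}\label{neg}
\E Z_j^-\le C\Lambda h_j,\qquad|\mu_j|\le\E|Z_j|=\mu_j+2\E Z_j^-\le C\nu_j .
\end{equation}

Apply Lemma \ref{berbee} to the blocks within each superblock of the first two groups, independently for different superblocks. This gives vectors $Z^*$ and $Z'^*$, each a sum over independent blocks, such that $(Z,Z^*)$ and $(Z',Z'^*)$ are independent and identically distributed. With $\Delta_j=\E|Z_j-Z_j^*|$ we have
\begin{equation}\label{delta}
\sum_j\Delta_j\le CnL^{-\theta},\qquad\E|Z_j^*|\le C\nu_j .
\end{equation}
For the second bound, note that $Z^*_j$ has the law of a sum of independent copies of the variables $U^\flat_{Q,j}+U^\sharp_{Q,j}$, where $Q$ runs over the blocks. Hence $\E|Z_j^*-\mu_j|\le(32\Lambda)^{1/2}h_j+16\nu_j$ by \eqref{flat}.

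Call $j$ \emph{heavy} if $\mu_j>\Lambda h_j$, and \emph{light} otherwise. Let $J$ be the set of heavy $j$ with $\Delta_j>\mu_j/\Lambda$, and let $G$ be its complement. Put
\[
T_G=\sum_{j\in G}\omega_jZ_jZ'_j,\qquad T^*=\sum_{j\in G}\omega_jZ_j^*Z_j'^*,\qquad S=\E T^*=\sum_{j\in G}\omega_j\mu_j^2 .
\]
For light $j$ we have $\omega_j\nu_j\le2\Lambda\tau$. For heavy $j\in G$ we have $\omega_j\nu_j\Delta_j\le2\omega_j\mu_j^2/\Lambda$. So \eqref{neg}, \eqref{delta} and \eqref{ar4} give
\begin{equation}\label{err1}
\E|T_G-T^*|\le C\sum_{j\in G}\omega_j\nu_j\Delta_j\le C\Lambda^2x+CS/\Lambda .
\end{equation}
For $j\in J$,
\[
\omega_j\E(Z_jZ_j')^-=2\omega_j\,\E Z_j^+\,\E Z_j^-\le C\Lambda\tau\mu_j\le C\Lambda^2\tau\Delta_j .
\]
Therefore
\begin{equation}\label{err2}
\E(T-T_G)^-\le C\Lambda^3x .
\end{equation}

It remains to bound the variance of $T^*$. Let $\Sigma$ be the covariance matrix of $Z^*$. For a matrix $F$ put $\|F\|_\omega^2=\sum_{j,k\in G}\omega_j\omega_kF_{jk}^2$. By independence and the Cauchy--Schwarz inequality,
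\begin{equation}\label{var}
\Var T^*=\|\Sigma\|_\omega^2+2\sum_{j,k\in G}\omega_j\mu_j\Sigma_{jk}\omega_k\mu_k\le\|\Sigma\|_\omega^2+2S\|\Sigma\|_\omega .
\end{equation}

\begin{Lemma}\label{frob}
$\|\Sigma\|_\omega^2\le C(\Lambda^5x^2+xS)$.
\end{Lemma}

\begin{proof}
For $r\in\calL$, let $\Sigma^{(r)}$ be the sum of the covariance matrices of $U_Q$ over the $r$-pieces of the first group. Then $\Sigma=\Sigma^{(L)}$ and
\[
\Sigma^{(r)}=N\sum_zk_{\bar r}(z)\Gamma(z),\qquad k_a(z)=\prod_{i=1}^d(1-|z_i|/a)^+ .
\]

\emph{Step 1.} We show that there are matrices $H^{(r)}$ with non-negative entries such that
\begin{equation}\label{step1}
|\Sigma^{(r)}_{jk}|\le\frac{C\Lambda(\tau^2+\tau r)}{\omega_j\omega_k}+H^{(r)}_{jk},\qquad\|H^{(r)}\|_\omega\le Cr\sqrt S .
\end{equation}
Let $Y_{Q,j}=U^\sharp_{Q,j}$ for heavy $j$ and $Y_{Q,j}=0$ for light $j$, and put $\widetilde U_Q=U_Q-Y_Q$. Then
\[
\Sigma^{(r)}_{jk}=\sum_Q\Cov(\widetilde U_{Q,j},\widetilde U_{Q,k})+\sum_Q\Cov(Y_{Q,j},U_{Q,k})+\sum_Q\Cov(\widetilde U_{Q,j},Y_{Q,k}).
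\]
By \eqref{flat} and $|U_{Q,j}|\le r$, we have $\sum_Q\E\widetilde U_{Q,j}^2\le C\Lambda(h_j^2+rh_j)$ for both heavy and light $j$. This is at most $C\Lambda(\tau^2+\tau r)/\omega_j^2$. So the Cauchy--Schwarz inequality bounds the first sum by the first term in \eqref{step1}.

Consider the matrix given by the second sum. Its $j$th row vanishes for light $j$. For heavy $j$ its absolute row sum is at most $2r\sum_Q\E|Y_{Q,j}|\le Cr\mu_j$, because $\|U_Q\|_1\le r$. As $\omega_k\le1$, its squared $\omega$-norm is at most $Cr^2\sum_{j\in G}\omega_j\mu_j^2=Cr^2S$. The third matrix is treated in the same way by columns. This proves \eqref{step1}. The matrix $H=\sum_{r\in\calL}H^{(r)}$ satisfies $\|H\|_\omega\le CL\sqrt S\le C\sqrt{xS}$.

\emph{Step 2.} We show that there is a constant $C_1$ such that, for every $r\in\calL$,
\begin{equation}\label{step2}
|\Sigma_{jk}|\le\frac{a_r}{\omega_j\omega_k}+C_1H_{jk}+F^{(r)}_{jk},
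\end{equation}
where
\[
a_r=C_1\Lambda(\tau^2+\tau r),\qquad F_{jk}^{(r)}=C_1N\sum_{\bar r\le|z|<\bar L}|\Gamma_{jk}(z)|.
\]
If $2^d\bar r\ge\bar L$, this follows from \eqref{step1} at scale $L$. Otherwise, for $|z|<\bar r$ and $a\ge\bar r$, the number $k_a(z)$ is the value at $y=\bar r/a\in(0,1]$ of the polynomial $\prod_i(1-y|z_i|/\bar r)$, which has degree at most $d$. Lagrange interpolation at $y=1,\frac12,\dots,2^{-d}$ gives numbers $|\alpha_i|\le C$, independent of $z$, such that
\[
k_{\bar L}(z)=\sum_{i=0}^d\alpha_ik_{2^i\bar r}(z)\qquad\text{for }|z|<\bar r .
\]
All these kernels take values in $[0,1]$ and vanish for $|z|\ge\bar L$. Thus $\Sigma-\sum_i\alpha_i\Sigma^{(2^{id}r)}$ is bounded entrywise by $F^{(r)}$, and \eqref{step2} follows from \eqref{step1}.

\emph{Step 3.} Put $\widetilde\Sigma_{jk}=(|\Sigma_{jk}|-C_1H_{jk})^+$. For $r>1$ let $\widehat F^{(r)}=F^{(r/2^d)}$, and let $\widehat F^{(1)}_{jk}=N\sum_{|z|<\bar L}|\Gamma_{jk}(z)|$.

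Given $j$ and $k$, choose the smallest $r\in\calL$ with $\omega_j\omega_k\widetilde\Sigma_{jk}\le2a_r$. Such an $r$ exists by \eqref{step2}, since $F^{(L)}=0$. We claim that $\widetilde\Sigma_{jk}\le2\widehat F^{(r)}_{jk}$. For $r=1$ this is clear. For $r>1$, minimality and \eqref{step2} at scale $r/2^d$ give $\widetilde\Sigma_{jk}\le\frac12\widetilde\Sigma_{jk}+\widehat F_{jk}^{(r)}$.

Hence $\omega_j\omega_k\widetilde\Sigma_{jk}^2\le4a_r\widehat F^{(r)}_{jk}$. Summing, and using \eqref{covsum} and then \eqref{ar3}, we obtain
\[
\|\widetilde\Sigma\|_\omega^2\le4\sum_{r\in\calL}a_r|\widehat F^{(r)}|_1\le C\Lambda^4\sum_{r\in\calL}n(\tau_0^2+\tau_0r)\max\{r^{1-\theta},L^{1-\theta}\}\le C\Lambda^5x^2 .
\]
Since $\|\Sigma\|_\omega\le\|\widetilde\Sigma\|_\omega+C_1\|H\|_\omega$, the lemma follows.
\end{proof}

We can now bound the two error probabilities.

Under $H_0$, (P3) and \eqref{ar4} show that no index is heavy and that $S\le1\le x$. So $T=T_G$. By \eqref{err1}, \eqref{var} and Lemma \ref{frob}, $\E|T|\le C\Lambda^3x$. Hence $\PP(T>\Lambda^4x)\le C/\Lambda$.

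Under $H_1$, \eqref{delta}, \eqref{ar4} and (P3) give
\[
\sum_{j\in J}|\mu_j|\le\Lambda\sum_j\Delta_j\le C\Lambda n\eps_*\le\|\mu\|_1/2 .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{sumh},
\[
S\ge\frac{\tau(\sum_{j\in G}|\mu_j|)^2}{\sum_jh_j}\ge\frac{\tau_0}{2\Lambda}\cdot\frac{\|\mu\|_1^2}{nt+\|\mu\|_1}\ge\frac{\tau_0}{2\Lambda}\cdot\frac{\Lambda^6n\eps_*^2}{2t}=\frac{\Lambda^5x}4 .
\]
The third inequality uses (P3), the monotonicity of $y\mapsto y^2/(nt+y)$, and $\eps_*\le t$. Lemma \ref{frob} and \eqref{var} now give $\Var T^*=o(S^2)$. The bounds in \eqref{err1} and \eqref{err2} are $o(S)$. So $T\ge S/2>\Lambda^4x$ with probability $1-o(1)$. \qed

\subsection{Proof of Theorem \ref{finite}(b)}\label{seclow}

We construct a prior on processes for each hypothesis. Each prior will be concentrated on its hypothesis up to probability $o(1)$, and the two mixture laws of the observation will be at total variation distance $o(1)$. This implies that the risk tends to $1$. For later use we also arrange that, with probability $1-o(1)$, the alternatives satisfy
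\begin{equation}\label{extra}
\|P_M^\bo-\Unif_\ell\|_1\ge c\Lambda^{-5/2}\eps_*,\qquad\sqrt\ell\,\|P_M^\bo-\Unif_\ell\|_2\le\eps_* .
\end{equation}

\emph{Cluster processes.} Let $\bar q$ be a positive integer and $q=\bar q^{\,d}$. A \emph{layer} of size $q$ with weights $v_1,\dots,v_\ell\ge0$ is defined as follows. For each $j$ take an independent stationary Poisson process of centres with intensity $v_j/(\ell q)$. Replace each centre $y$ by the cluster $y+\{0,\dots,\bar q-1\}^d$, all of whose points have mark $j$. The intensity of the layer is the average of its weights. In a superposition of independent layers, $P_M^\bo(j)$ is proportional to the total weight of $j$. Put $c_0=2^{-d-3}$.

\begin{Lemma}\label{member}
Consider a superposition of independent layers with total intensity $\lambda\in[\frac12,\frac32]$. Suppose that at most two layers have size $q>1$, and that each of these has intensity at most $2c_0q^{-\theta}$. Then Condition $\beta(\theta,A)$ holds for every $A\ge3$.
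\end{Lemma}

\begin{proof}
The process is almost surely simple. A cluster has at most one point in $E_\bo$, so $\X(E_\bo)$ is Poisson with mean $\lambda$. Hence $\E e^{\X(E_\bo)/A}\le\exp\{\frac32(e^{1/3}-1)\}<2$.

A cluster can meet both $K_a$ and $K_{Aa}^c$ only if $\bar q-1>2a$. In such a layer, the expected number of clusters meeting $K_a$ is at most
\[
2c_0q^{-\theta-1}(2a+\bar q)^d\le2^{d+1}c_0a^{-\theta d}.
\]
So the probability $\pi$ that some cluster meets both sets is at most $\frac12a^{-\theta d}$. The clusters meeting $K_a$ are independent of the others. Outside an event of probability $\pi$, only the others contribute to $K^c_{Aa}$. Therefore $\beta(\calA(K_a),\calA(K^c_{Aa}))\le2\pi\le a^{-\theta d}$.
\end{proof}

For $u\in[1/n,1]$ define
\[
(q_u,v_u)=(1,1)\ \text{ if }\theta\ge1,\qquad(q_u,v_u)=\bigl(\lfloor u^{-1/(d(1+\theta))}\rfloor^d,\ c_0u^\gamma\bigr)\ \text{ if }\theta<1 .
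\]
Given $y_j\in[-1,1]$ and $w_j\ge0$ with $|w_j-y_j|\le1$, we superpose three layers:
\begin{itemize}
\item[(i)] size $1$, with weights $1-v_u$;
\item[(ii)] size $q_u$, with weights $v_u-c_0u^\gamma y_j$;
\item[(iii)] size $L$, with weights $c_0u^\gamma w_j$.
\end{itemize}
The total weight of $j$ is $1+c_0u^\gamma(w_j-y_j)$, so $\lambda\in[\frac12,\frac32]$. If $\theta<1$, layer (ii) has intensity at most $2v_u\le2c_0q_u^{-\theta}$. Thus Lemma \ref{member} applies as soon as layer (iii) has intensity at most $2c_0L^{-\theta}$.

All sizes are at most $n$. So the observation is a function of the centres in a fixed cube of volume $n'=2^dn$. Given the numbers of centres for each layer and mark, the positions are independent and uniform. It therefore suffices to compare the laws of these numbers. Layer (i) is the same under all parameters and can be ignored. In layer (ii), the number for mark $j$ is Poisson with mean $m_0-\eta y_j$, where
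\begin{equation}\label{info}
m_0=\frac{n'v_u}{\ell q_u},\qquad\eta=\frac{n'c_0u^\gamma}{\ell q_u},\qquad\frac{\eta^2}{m_0}\le\frac{Cnu}\ell .
\end{equation}
For $\theta<1$ the last bound follows from $q_u\ge2^{-d}u^{-1/(1+\theta)}$; for $\theta\ge1$ it is immediate. We write $\pi_m$ for the Poisson distribution with mean $m$ and use the identity
\begin{equation}\label{poi}
\sum_{i\ge0}\frac{\pi_{m_0+a}(i)\,\pi_{m_0+b}(i)}{\pi_{m_0}(i)}=e^{ab/m_0},\qquad a,b\ge-m_0 .
\end{equation}

\emph{Case 1: $\eps_*=\kappa^{1/2}$ or $\ell\le\Lambda$.} By \eqref{ar1} and $t\le\ell^{\gamma/2}\kappa^\gamma$, we have $\eps_*\le\Lambda^{1/4}\kappa^\gamma$ in this case. We use the paired perturbation of \cite{Pan}. Take $u=\kappa$ and $w_j=0$. Under $H_0$ let $y_j=0$. Under $H_1$ let $y_{2i-1}=-y_{2i}=\pm1/\Lambda$ with independent fair signs, and $y_\ell=0$ if $\ell$ is odd.

Then $\|P_M^\bo-\Unif_\ell\|_1\ge c_0\kappa^\gamma/(2\Lambda)$ and $\sqrt\ell\,\|P_M^\bo-\Unif_\ell\|_2\le\kappa^\gamma$, which gives \eqref{extra}. By \eqref{info}, $\eta^2/m_0\le C/\sqrt\ell$. By \eqref{poi}, the $\chi^2$-divergence of the mixture from the null law equals
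\[
\cosh\Bigl(\frac{2\eta^2}{m_0\Lambda^2}\Bigr)^{\lfloor\ell/2\rfloor}-1\le\exp\{C\Lambda^{-4}\}-1=o(1).
\]

\emph{Case 2: $\eps_*=\eps_1$ and $\ell>\Lambda$.} Take $u=\min\{1,\ell/n\}$, so that $u^\gamma=t$ and $\eta^2/m_0\le C$. Put
\[
m=\lceil\Lambda\rceil,\qquad b=\frac{\eps_1^2}{t^2\Lambda}\le\frac1\Lambda,\qquad\delta=\frac{\sqrt b}{2m^2}.
\]
Let $\psi$ be a polynomial of degree at most $m$, and let $\|\psi\|$ be its maximum modulus on $[0,1]$. A. A. Markov's inequality gives $\|\psi'\|\le2m^2\|\psi\|$. Iterating it and expanding at $0$, we find
\[
\bigl|\tfrac12\psi(\delta)+\tfrac12\psi(-\delta)-\psi(0)\bigr|\le(\cosh\sqrt b-1)\|\psi\|\le b\|\psi\| .
\]
By the Hahn--Banach and Riesz theorems there is a signed measure $\sigma=\sigma^+-\sigma^-$ on $[0,1]$, of total variation at most $b$, such that
\begin{equation}\label{rep}
\tfrac12\psi(\delta)+\tfrac12\psi(-\delta)=\psi(0)+\int\psi\,d\sigma\qquad\text{for all such }\psi .
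\end{equation}
Taking $\psi=1$ shows that $\sigma^+$ and $\sigma^-$ have the same mass $b'\le b/2$. Define probability laws $\Pi_0$ and $\Pi_1$ of a pair $(y,w)$ by
\begin{align*}
(1+2b')\int\varphi\,d\Pi_0&=\varphi(0,0)+2\int\varphi(y,y)\,\sigma^+(dy),\\
(1+2b')\int\varphi\,d\Pi_1&=\tfrac12\varphi(\delta,0)+\tfrac12\varphi(-\delta,0)+\int\varphi(y,0)\,\sigma^-(dy)+\int\varphi(y,2y)\,\sigma^+(dy).
\end{align*}
They have the following properties, the first of which follows from \eqref{rep}.
\begin{itemize}
\item[(Q1)] The first $m$ moments of $y$ agree under $\Pi_0$ and $\Pi_1$.
\item[(Q2)] $\int w\varphi(y)\,d\Pi_0=\int w\varphi(y)\,d\Pi_1$ for every bounded measurable $\varphi$.
\item[(Q3)] Under both laws, $|w-y|\le1$, $\E w\le b$, $\E w^2\le2b$ and $\E(w-y)^2\le2b$.
\end{itemize}
Under the prior for $H_i$, let the pairs $(y_j,w_j)$ be independent with law $\Pi_i$.

By Markov's inequality, with probability at least $1-3/\Lambda$ the averages of $w_j$ and of $(w_j-y_j)^2$ are both at most $\Lambda b$. On this event, layer (iii) has intensity at most $c_0t\Lambda b=c_0L_*^{-\theta}\le c_0L^{-\theta}$, by \eqref{ar2}. So Condition $\beta(\theta,A)$ holds. On the same event,
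\[
\ell\,\|P_M^\bo-\Unif_\ell\|_2^2\le\lambda^{-2}c_0^2t^2\Lambda b\le\eps_1^2 .
\]
Under $\Pi_0$ we have $w_j=y_j$, so $P_M^\bo=\Unif_\ell$ exactly. Under $\Pi_1$, each of the pairs $(\pm\delta,0)$ has probability at least $1/3$. Since $\ell>\Lambda$, with probability $1-o(1)$ each of them occurs for at least $\ell/4$ indices. Then
\[
\|P_M^\bo-\Unif_\ell\|_1\ge\frac{c_0t\delta}{2\lambda}\ge c\Lambda^{-5/2}\eps_1,
\]
which completes the verification of \eqref{extra}.

It remains to compare the laws of the numbers of centres. These are independent over $j$. For a single mark, the numbers in layers (ii) and (iii) have the joint law
\[
\int\pi_{m_0-\eta y}\otimes\pi_{\zeta w}\,d\Pi_i,\qquad\zeta=\frac{n'c_0t}{\ell L}.
\]
For $a\ge0$, the $\ell^1$-distance between $\pi_a$ and the signed measure with masses $1-a$ at $0$ and $a$ at $1$ is at most $2a^2$. Replace $\pi_{\zeta w}$ by this signed measure. By (Q3), the cost for the two laws together is at most $8\zeta^2b$. By (Q2), all terms containing the factor $w$ then cancel in the difference. What remains is the $\ell^1$-norm of $\int\pi_{m_0-\eta y}\,d(\Pi_0-\Pi_1)$. By the Cauchy--Schwarz inequality, \eqref{poi} and (Q1), its square is at most
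\[
\sum_{k>m}\frac{(\eta^2/m_0)^k}{k!}\Bigl(\int y^k\,d(\Pi_0-\Pi_1)\Bigr)^2\le4\sum_{k>m}\frac{C^k}{k!}\le n^{-6}.
\]
Summing over the $\ell\le n^2$ marks, the $\ell^1$-distance between the two mixtures is at most
\[
8\ell\zeta^2b+\frac1n\le\frac{C\eps_1^2}{\kappa^2L_*^2\Lambda}+\frac1n=\frac C\Lambda+\frac1n=o(1).
\]
This finishes Case 2 and the proof. \qed

\subsection{Proof of Theorem \ref{smooth}}\label{secsmooth}

\emph{The exponent.} Put $\eps_n=n^{-1/\rho}$ and $\ell_n=\eps_n^{-\alpha}$. If $\eps<1$, $\ell=\eps^{-\alpha}$ and $n=\eps^{-e}$, then $\kappa=\eps^{e-\alpha/2}$ and $t=\eps^{\gamma(e-\alpha)^+}$. So $\eps_*(n,\ell)$ equals $\eps$ raised to the power
\[
\min\Bigl\{\frac{e-\alpha/2}2,\ \frac{\theta(e-\alpha/2)+\gamma(e-\alpha)^+}{\theta+2}\Bigr\}.
\]
This expression is strictly increasing in $e$, and by \eqref{rho} it equals $1$ at $e=\rho$. Hence $\eps_*(n,\ell_n)=\eps_n$. Since $\rho>\alpha/2$, we have $\ell_n\to\infty$ and $\ell_n=o(n^2)$. The function $\eps_*(n,\ell)$ increases with $\ell$, and it changes by a bounded factor when $\ell$ does.

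In \eqref{rho}, the first entry of the minimum is at most $2+\alpha/2$ exactly when $\theta\ge2$. For $\theta\ge1$ the second entry is $(2\theta+4+\alpha(1+\theta))/(1+2\theta)$, which is at most $2+\alpha/2$ exactly when $\theta\ge1+\alpha/4$. For $\theta<1$ it is $1+1/\theta+\alpha(3+\theta)/(4+2\theta)>2+\alpha/2$. This proves the last assertion of the theorem.

\emph{Upper bound.} We reduce to a finite mark space by binning, as is usual for independent data \cite{APS,Ing}. Let $k=\lceil s\rceil$ and $m=\lceil\eps_n^{-1/s}\rceil$. Divide $\M$ into $m^p$ equal cubes and each cube into $k^p$ equal bins, so that there are $\ell=(km)^p\asymp\ell_n$ bins. Let $\mathcal B$ be the operator of averaging over the bins.

Put $\varphi=f-f_0$ and extend it to $\R^p$ with $H^s$-norm at most $2D$. The part of the extension with frequencies above $m$ has $L^2$-norm at most $Cm^{-s}$. The remaining part has $k$th derivatives of $L^2$-norm at most $Cm^{k-s}$. By the Poincar\'e inequality of order $k$ on each cube, there is a function $\varphi_0$, polynomial of degree less than $k$ on each cube, with $\|\varphi-\varphi_0\|_1\le Cm^{-s}\le C\eps_n$.

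A polynomial in one variable of degree less than $k$ vanishes if its integrals over $k$ disjoint intervals vanish. Taking tensor products, $\mathcal B$ is injective on the polynomials of degree less than $k$ on one cube. Equivalence of norms and scaling give $\|\mathcal B\varphi_0\|_1\ge c\|\varphi_0\|_1$. As $\mathcal B$ is a contraction in $L^1$,
\[
\|\mathcal B\varphi\|_1\ge c\|\varphi\|_1-C\eps_n .
\]
The left-hand side is the $\ell^1$-distance between the binned distributions. If $\|\varphi\|_1\ge\Lambda^9\eps_n$, it exceeds $\Lambda^8\eps_*(n,\ell)$, and Theorem \ref{finite}(a) applies to the binned marks.

\emph{Lower bound.} Let $m=\lfloor c_1\eps_n^{-1/s}\rfloor$ with a small constant $c_1\le1$, and let $\ell=m^p$. Then $\eps_*(n,\ell)\le\eps_n$ and $\eps_*(n,\ell)\asymp\eps_n$. Fix a smooth probability density $\chi$ with compact support in $(0,1)^p$. Let $\chi_j$ be the probability density obtained by rescaling $\chi$ to the $j$th cube of side $1/m$, and put $c_2=\inf f_0/\sup\chi$. In the processes of Section \ref{seclow}, replace every mark $j$ independently by a mark with the probability density
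\[
c_2\chi_j+f_0-\frac{c_2}\ell\sum_i\chi_i .
\]
This preserves Condition $\beta(\theta,A)$ and does not increase the distance between the mixtures. If $P$ is the old Palm mark distribution, the new one has the density
\[
f=f_0+c_2\sum_j\bigl(P(j)-1/\ell\bigr)\chi_j .
\]
Thus $f=f_0$ under the null prior. Under the alternative prior, \eqref{extra} gives
\[
\|f-f_0\|_1\ge\Lambda^{-4}\eps_n,\qquad\|f-f_0\|_2\le C\eps_n,\qquad\|f-f_0\|_{H^k(\R^p)}\le Cm^k\eps_n,
\]
where $f-f_0$ is extended by zero. By interpolation, $\|f-f_0\|_{H^s}\le Cm^s\eps_n\le Cc_1^s$. This is at most $D$ for small $c_1$. \qed

\subsection{Proof of Theorem \ref{lattice}}

For the upper bound, split the marks as before and put $\xi_{z,j}=\frac12(\ind\{Y_z=j\}-P_0(j))$. Properties (P1) and (P3) are immediate, and (P2) follows from \eqref{mix} with $a=\bar r$. So the proof of Theorem \ref{finite}(a) applies unchanged.

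For the lower bound, take a process from Section \ref{seclow}. Let $Y_z$ be the mark of a uniformly chosen point in $E_z$, or an independent uniform mark if $E_z$ is empty. Since each cluster has at most one point in $E_z$, the law of $Y_z$ is
\[
(1-e^{-\lambda})P_M^\bo+e^{-\lambda}\Unif_\ell .
\]
As $1-e^{-\lambda}\ge1/3$, the null hypothesis and \eqref{extra} carry over. The indices of the cells occupied by a cluster form a lattice cube of side $\bar q$, so the proof of Lemma \ref{member} gives \eqref{mix}. The observed field is a randomized function of the centres in a cube of volume $n'$, so the two mixtures remain at distance $o(1)$. The reductions in Section \ref{secsmooth} act on single marks and apply to fields as well.

Finally, let $d=1$. The coefficient between an interval and the union of two half-lines at distance at least $r$ from it is at most three times the usual coefficient at lag $r$. So the usual condition implies \eqref{mix} with a larger constant $A$, which suffices for the upper bounds. For the lower bounds, a cluster occupying sites in both $(-\infty,0]$ and $[r,\infty)$ has size $q>r$. The expected number of such clusters is at most $4c_0r^{-\theta}$. As in Lemma \ref{member}, the usual coefficient is then at most $8c_0r^{-\theta}\le r^{-\theta}$. \qed

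\section{Examples}

The upper bounds apply to each model below, with $A$ depending on its parameters. The lower bounds concern the full class defined by Condition $\beta(\theta,A)$, and a particular submodel may admit better tests.

\subsection{$m$-dependent and geostatistically marked point processes}

Suppose that $\lambda>0$ and that $\X(E_\bo)$ has a finite exponential moment. If $\X_M$ is $m$-dependent, then Condition $\beta(2,A)$ holds for some $A$. Our test therefore attains the rates of independent marks, up to logarithmic factors.

If the marks are the values of a stationary random field independent of the points, then the $\beta$-coefficient of $\X_M$ is at most the sum of those of the point process and of the field \cite[Lemma 5.1]{HLS}. So one may take for $\theta$ the smaller of their two exponents.

\subsection{Cox processes on the boundary of a Boolean model}

Consider a stationary Boolean model with convex compact typical grain $\Xi_0\ni\bo$, and put $\|\Xi_0\|=\sup_{y\in\Xi_0}\|y\|$. As in \cite[Section 5.3]{HLS}, let $\X_M$ be a Cox process directed by a multiple of the surface measure of its boundary, marked by the outer unit normals, and assume $\lambda>0$. It is shown there that one may take
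\[
\beta^*_{\X_M}(r)=C\,\E\bigl[\|\Xi_0\|^d;\ \|\Xi_0\|\ge r/4\bigr].
\]
This is $O(r^{-\theta d})$ if $\E\|\Xi_0\|^{d(1+\theta)}<\infty$. The number of grains meeting $E_\bo$ is Poisson, and by convexity each of them has surface content at most $2d$ in $E_\bo$. Hence $\X(E_\bo)$ has a finite exponential moment, and Condition $\beta(\theta,A)$ holds for some $A$.

In the plane, identify a normal with its angle, rescaled to $[0,1]$. Isotropy then implies $f_0=1$. Theorem \ref{smooth} with $p=s=1$ and $\theta=5/4$ shows that, under the moment condition $\E\|\Xi_0\|^{9/2}<\infty$, directional densities in an $H^1$-ball can be distinguished from the uniform one at distance $n^{-2/5}(\log n)^9$.

\begin{thebibliography}{99}

\bibitem{APS} Arias-Castro, E., Pelletier, B. and Saligrama, V. (2018). Remember the curse of dimensionality: the case of goodness-of-fit testing in arbitrary dimension. \emph{J. Nonparametr. Stat.} \textbf{30} 448--471.

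\bibitem{BW} Balakrishnan, S. and Wasserman, L. (2019). Hypothesis testing for densities and high-dimensional multinomials: sharp local minimax rates. \emph{Ann. Statist.} \textbf{47} 1893--1927.

\bibitem{Ber} Berbee, H.C.P. (1979). \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematical Centre Tracts \textbf{112}. Amsterdam: Mathematisch Centrum.

\bibitem{CJKL} Canonne, C.L., Jain, A., Kamath, G. and Li, J. (2022). The price of tolerance in distribution testing. In \emph{Proc. Conference on Learning Theory}. arXiv:2106.13414.

\bibitem{DDG} Daskalakis, C., Dikkala, N. and Gravin, N. (2018). Testing symmetric Markov chains from a single trajectory. In \emph{Proc. Conference on Learning Theory}. arXiv:1704.06850.

\bibitem{DK} Diakonikolas, I. and Kane, D.M. (2016). A new approach for testing properties of discrete distributions. In \emph{Proc. 57th IEEE Symposium on Foundations of Computer Science} 685--694.

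\bibitem{HLS} Heinrich, L., L\"uck, S. and Schmidt, V. (2014). Asymptotic goodness-of-fit tests for the Palm mark distribution of stationary point processes with correlated marks. \emph{Bernoulli} \textbf{20} 1673--1697.

\bibitem{HP} Heinrich, L. and Pawlas, Z. (2008). Weak and strong convergence of empirical distribution functions from germ-grain processes. \emph{Statistics} \textbf{42} 49--65.

\bibitem{Ing} Ingster, Yu.I. (1993). Asymptotically minimax hypothesis testing for nonparametric alternatives. I, II, III. \emph{Math. Methods Statist.} \textbf{2} 85--114, 171--189, 249--268.

\bibitem{Munk} Munk, A., Stockis, J.-P., Valeinis, J. and Giese, G. (2011). Neyman smooth goodness-of-fit tests for the marginal distribution of dependent data. \emph{Ann. Inst. Statist. Math.} \textbf{63} 939--959.

\bibitem{NP} Neumann, M.H. and Paparoditis, E. (2000). On bootstrapping $L_2$-type statistics in density testing. \emph{Statist. Probab. Lett.} \textbf{50} 137--147.

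\bibitem{Pan} Paninski, L. (2008). A coincidence-based test for uniformity given very sparsely sampled discrete data. \emph{IEEE Trans. Inform. Theory} \textbf{54} 4750--4755.

\bibitem{Paw} Pawlas, Z. (2009). Empirical distributions in marked point processes. \emph{Stochastic Process. Appl.} \textbf{119} 4194--4209.

\bibitem{VV} Valiant, G. and Valiant, P. (2017). An automatic inequality prover and instance optimal identity testing. \emph{SIAM J. Comput.} \textbf{46} 429--455.

\bibitem{Vie} Viennet, G. (1997). Inequalities for absolutely regular sequences: application to density estimation. \emph{Probab. Theory Related Fields} \textbf{107} 467--492.

\bibitem{WK} Wolfer, G. and Kontorovich, A. (2020). Minimax testing of identity to a reference ergodic Markov chain. In \emph{Proc. International Conference on Artificial Intelligence and Statistics}. arXiv:1902.00080.

\bibitem{WY} Wu, Y. and Yang, P. (2016). Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory} \textbf{62} 3702--3720.

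\end{thebibliography}
\end{document}
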